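\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\SS{\mathbb{S}}
\def\OO{\mathcal{O}}
\def\tW{\widetilde{W}}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Homogeneous and smooth varieties with normal duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holweck determined which Grassmannians have a normal dual variety. We answer the same question for all rational homogeneous varieties, in all their equivariant embeddings. We also answer it for all smooth linearly normal varieties of Picard number at least two, with no assumption on the dimension of the dual. When the dual of a smooth variety is a normal hypersurface, we show that its singularities are rational and are generically transversal nodes. In Picard number one this gives a numerical criterion for normality.
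\end{abstract}

\section{Introduction}

The singular square matrices form the dual variety of the Segre product $\PP^a\times\PP^a$. The singular points of this hypersurface are the matrices of corank at least two. They have codimension three in it, so the hypersurface is normal. Such behaviour is rare. For a smooth variety $X\subset\PP^N$, the dual variety $X^*$ is the set of hyperplanes tangent to $X$. One expects the hyperplanes with two points of tangency, or with a degenerate one, to fill a divisor of $X^*$.

Weyman and Zelevinsky \cite{WZ} confirmed this for hyperdeterminants with at least three factors: only the format $2\times2\times2$ defines a normal hypersurface. Holweck \cite{H} proved that for $3\le k\le r/2$ the dual of the Grassmannian $G(k,r)$ is normal exactly when $k=3$ and $r\le 8$. Related results are due to Maeda \cite{Ma}, and Sen \cite{Sen} found the components of $\Sing G(k,r)^*$. For other homogeneous varieties, \cite{H} settles several cases and gives a necessary condition, which leaves a table of undecided candidates containing infinite series. Outside the homogeneous setting, Lvovski \cite{Lv} listed the threefolds whose dual is a normal hypersurface. The varieties with smooth dual were classified by Ein \cite{Ein} and Fedorov \cite{Fe}.

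Our first result extends Holweck's theorem to every $G/P$. We write $Q^n$ for the smooth quadric, $G_\omega(k,2r)$ and $G_Q(k,r)$ for the isotropic Grassmannians, and $\SS_r$ for the spinor variety of $Spin_{2r}$.

\begin{theo}\label{hom}
Let $G$ be semisimple and let $X=G/P\subsetneq\PP(V_\lambda)$ be the closed orbit in an irreducible representation. Then $X^*$ is normal if and only if $X$ belongs to one of the five series
\[
Q^n,\quad v_2(\PP^n),\quad G(2,r),\quad \PP^a\times\PP^b,\quad \PP^a\times Q^q\ \ (1\le a<q),
\]
or is one of the ten varieties
\begin{gather*}
G(3,6),\quad G(3,7),\quad G(3,8),\quad G_\omega(3,6),\quad \SS_5,\quad \SS_6,\quad \SS_7,\\
E_6/P_1,\quad E_7/P_7,\quad G_2/P_2 .
\end{gather*}
Apart from $v_2(\PP^n)$, all are taken in their minimal embeddings.
\end{theo}

It follows from two theorems in which no group action is assumed.

\begin{theo}\label{rho2}
Let $X\subset\PP^N$ be a smooth nondegenerate linearly normal variety with Picard number $\rho(X)\ge2$. Then $X^*$ is normal if and only if $X$ is one of the following:
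\begin{enumerate}
\item[(a)] a Segre product $\PP^a\times\PP^b$;
\item[(b)] a Segre product $\PP^a\times Q^q$ with $1\le a<q$;
\item[(c)] the blow-up of $\PP^n$ along a linear $\PP^s$ with $n\ge 2s+3$, embedded by the quadrics containing $\PP^s$.
\end{enumerate}
\end{theo}

\begin{theo}\label{struct}
Let $X\subset\PP^N$ be smooth and nondegenerate of dimension $n$, with hyperplane class $L$. Assume that $X^*$ is a hypersurface of degree $d$.
\begin{enumerate}
\item If $X^*$ is normal, then it has rational singularities and $d\le n+1$. Its singular locus has at most $\rho(X)$ components, and at a general point of each of them a general transversal slice of $X^*$ is a node.
\item If $\rho(X)=1$, then $X^*$ is normal if and only if there is an integer $m\ge1$ with
\[
-2K_X\equiv(n+m)L\qquad\text{and}\qquad n=m(d-1).\tag{$\diamond$}
\]
In that case $\Sing X^*$ is irreducible of codimension $m+1$ in $X^*$, unless $X$ is a quadric.
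\end{enumerate}
\end{theo}

Here a node is an ordinary double point. For $G(k,r)$ one has $m=4-(k-2)(r-k-2)$. When $3\le k\le r/2$, this is positive precisely for Holweck's three Grassmannians.

Theorem \ref{struct} is proved in \S\ref{sing}, Theorem \ref{rho2} in \S\ref{picard} and Theorem \ref{hom} in \S\ref{homog}. In \S\ref{odd} we show that the odd symplectic Grassmannian $G_\omega(3,7)$ has a normal dual, so normality does not force homogeneity even in Picard number one.

We do not obtain a list of all non-homogeneous examples of Picard number one. For these, Theorem \ref{struct} gives a criterion when $X^*$ is a hypersurface, and we leave open the case where it is not.

\section{Notations and definitions}\label{not}

\subsection{The conormal variety}
We work over $\CC$. Throughout, $X\subsetneq\PP^N$ is smooth, irreducible and nondegenerate of dimension $n\geq 1$. The conormal variety
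\[
I=\{(x,H): H \text{ is tangent to } X \text{ at } x\}
\]
has projections $p:I\to X$ and $\pi:I\to X^*$. Since $p$ is a projective bundle, $I$ is smooth of dimension $N-1$. We write $L$ also for $p^*L$, and $M=\pi^*\OO(1)$. The fibre $Z_H=\pi^{-1}(H)$ is identified with the set of points where $H$ is tangent to $X$.

By biduality $I$ is also the conormal variety of $X^*$. The general $Z_H$ is a linear space whose dimension is the \emph{defect} $k=N-1-\dim X^*$. Hence \emph{if $X^*$ is normal, every $Z_H$ is connected}, by Zariski's theorem.

In $X\times\PP^{N*}$, the variety $I$ is the zero locus of a section of the first jet bundle of $L$ twisted by $M$. Adjunction gives
\begin{equation}\label{KI}
K_I\sim 2K_X+(n+1)L+(n-N)M .
\end{equation}

Suppose that $X^*=\{f=0\}$ is a hypersurface of degree $d$. For $(x,H)\in I$ the differential $df_H$ is a multiple of $x$. The factor of proportionality defines an effective divisor
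\begin{equation}\label{J}
J\sim(d-1)M-L
\end{equation}
with support $\pi^{-1}(\Sing X^*)$. By \eqref{KI},
\begin{equation}\label{Krel}
K_I-\pi^*K_{X^*}\sim 2K_X+(n+1)L+(n+1-d)M .
\end{equation}

\subsection{Lines}
For a line $\ell\subset X$ put $\iota(\ell)=-K_X\cdot\ell$. A \emph{family} of lines is an irreducible component of the variety of lines on $X$.

Suppose that the lines of a family fill a subvariety of codimension $\varepsilon$. Then those through any given point of this subvariety sweep out a cone of dimension at least $\iota-1+\varepsilon$, and all curves on the cone are numerically proportional. The same holds for any unsplit family of rational curves \cite[II.4.21, IV.2.6]{Ko}. The family is \emph{covering} if $\varepsilon=0$.

\begin{lemm}\label{lines}
Assume that $(X,L)$ is not of the form $(\PP^a\times\PP^b,\OO(1,1))$. Let $\ell$ belong to a covering family of lines, and put $\iota=\iota(\ell)$.
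\begin{enumerate}
\item Every line $\ell'\not\equiv\ell$ satisfies $\iota+\iota(\ell')\le n+1$.
\item If $\iota\ge n/2+1$, then $K_X+\iota L$ is nef and defines the contraction $\phi:X\to B$ of an extremal ray spanned by $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
At a point of $\ell'$, the cones of the two families have no curve in common. Thus $\iota+\iota(\ell')+\varepsilon'\le n+2$, where $\varepsilon'$ refers to the family of $\ell'$. If $\iota+\iota(\ell')=n+2$, both families are covering. By Occhetta's theorem \cite{Oc}, two numerically independent unsplit covering families whose degrees add up to $n+2$ exist only on a product of two projective spaces. Both classes have $L$-degree one, so $L=\OO(1,1)$. This proves (1).

An extremal ray on which $K_X+\iota L$ is nonpositive is spanned by a rational curve $C$ with $\iota L\cdot C\le-K_X\cdot C\le n+1<2\iota$. So $C$ is a line with $\iota(C)\ge\iota$, and $C\equiv\ell$ by (1). Now (2) follows from the cone and contraction theorems.
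\end{proof}

\begin{lemm}\label{scroll}
Let $Z\subset\PP^{2a+1}$ be smooth of dimension $a+1\geq 2$, with a morphism onto a curve whose general fibre $F$ is a linear $\PP^a$. Then $Z$ is the Segre variety $\PP^1\times\PP^a$.
\end{lemm}

\begin{proof}
Two fibres are disjoint, so $Z$ is nondegenerate. The equations of $F$ give $a+1$ sections of $L-F$ without common zero. Hence $0=(L-F)^{a+1}=\deg Z-(a+1)$, and $Z$ has minimal degree. It is therefore a smooth rational normal scroll whose degree equals its dimension, that is, the Segre variety.
\end{proof}

\section{The singular locus of a normal dual}\label{sing}

\subsection{A numerical criterion}
The following is a form of Pl\"ucker's formulas for a plane section of $X^*$.

\begin{prop}\label{num}
Let $X^*$ be a hypersurface of degree $d$, and assume that $-2K_X\equiv(n+m)L$ with $m\ge1$. Then $m(d-1)\ge n$, with equality if and only if $X^*$ is normal.
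\end{prop}

\begin{proof}
By \eqref{J} and \eqref{Krel},
\[
K_I-\pi^*K_{X^*}\equiv(m-1)J+\bigl(n-m(d-1)\bigr)M.
\]
Let $\Gamma_0$ be a general plane section of $X^*$. Its preimage $\Gamma\subset I$ is its normalization. Let $\delta$ be the difference of their arithmetic genera. Intersecting with $\Gamma$ gives
\[
d\bigl(m(d-1)-n\bigr)=2\delta+(m-1)\,J\cdot\Gamma .
\]
Both terms on the right are nonnegative. The hypersurface $X^*$ is normal if and only if $\Gamma_0$ is smooth, that is, $\delta=0$. In that case also $J\cdot\Gamma=0$.
\end{proof}

\subsection{Transversal slices}
Here the defect is arbitrary. Let $Y\subsetneq X^*$ be irreducible, of codimension $r$ in $\PP^{N*}$. Let $P\subset\PP^{N*}$ be a general linear space of dimension $r$, and let $H\in P\cap Y$. Put $W=X^*\cap P$ and $\tW=\pi^{-1}(P)$. By Kleiman's transversality theorem, $P$ is transverse to $\pi$ and to $Y$, the variety $\tW$ is smooth of dimension $r-1$, and $Z_H$ is nowhere dense in $\tW$.

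Choose affine coordinates $(z,y)$ centred at $H$, with $P=\{y=0\}$ and $T_HY=\{z=0\}$. Let $[\xi:\eta]$ be the dual homogeneous coordinates on the projectivized cotangent spaces of $\PP^{N*}$. On $I$ we have $\xi\,dz+\eta\,dy=0$. The projectivized conormal space of $Y$ at $H$ is $\Pi=\{\eta=0\}$, a linear $\PP^{r-1}\subset\PP^N$.

The last assertion below is a local analogue of Zak's theorem on tangencies \cite{Zak}.

\begin{lemm}\label{slice}
We have $Z_H\subset\Pi$. The map $(z,[\xi])$ embeds a neighbourhood of $Z_H$ in $\tW$ into $\CC^r\times\Pi$, and $\sum\xi_i\,dz_i=0$ on it. The set $\Sigma$ of points of $Z_H$ at which $dz$ vanishes on $T\tW$ is finite.
\end{lemm}

\begin{proof}
Take a component of $\pi^{-1}(Y)$ that dominates $Y$. At its general point all tangent vectors of $Y$ lift, so the component lies in the conormal variety of $Y$. As $H$ is general in $Y$, this gives $Z_H\subset\Pi$.

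Work in a chart $\xi_0=1$. On $I$ we have $d\xi\wedge dz+d\eta\wedge dy=0$. Let $v\in T\tW$ be killed by $dz$ and $d\xi$. Then $d\eta(v)\cdot dy(w)=0$ for all $w\in TI$. By transversality $dy$ is surjective, so $d\eta(v)=0$ and $v=0$. Thus $(z,[\xi])$ is an immersion. It is injective on the compact set $Z_H$, hence an embedding near $Z_H$.

At the points of $\Sigma$, the projection $\tW\to\Pi$ is a local isomorphism. Suppose that $\Sigma$ contains an irreducible curve $C$. Then $\Omega_{\tW}|_C\simeq\Omega_\Pi|_C$. Some $z_i$ is not identically zero near $C$. Let $j\ge1$ be its least order of vanishing at a point of $C$. Its Taylor term of order $j$ is a nonzero section of $S^j\Omega_\Pi|_C$. This is impossible, because $T_\Pi$ is ample.
\end{proof}

\subsection{Nodes}

\begin{prop}\label{node}
Let $X^*$ be a normal hypersurface and $E$ a component of $J$. Let $Y=\pi(E)$ have codimension $m+2$ in $\PP^{N*}$, so that $m\ge1$. With the notation above, $W$ has a node at $H$, and $Z_H$ is a smooth quadric of dimension $m$. Moreover $J|_{\tW}=Z_H$ near $Z_H$, and $\OO_{\tW}(-Z_H)|_{Z_H}\simeq L$.
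\end{prop}

\begin{proof}
The slice $W$ is a normal hypersurface, and $\dim Z_H=m$. Let $Z$ be the reduced union of the $m$-dimensional components of $Z_H$. It is a divisor in $\tW$. It is also a hypersurface $\{h=0\}$ in $\Pi=\PP^{m+1}$, of some degree $\nu$. At a singular point of $Z$ we have $T\Pi=TZ\subset T\tW$, so $\Sing Z\subset\Sigma$.

\smallskip
\emph{Step 1: the normal bundle of $Z$.}
Let $s$ be a local equation of $Z$ in $\tW$, and write $z_i=s\bar z_i$. The $\bar z_i$ are sections of $\OO(-Z)$. We claim that on $Z$
\begin{equation}\label{gamma}
\bar z_i=\gamma\,\frac{\partial h}{\partial\xi_i}\qquad\text{for some }\gamma\in H^0\bigl(Z,\OO_Z(-Z-(\nu-1)L)\bigr).
\end{equation}
In a chart $\xi_0=1$ put $u=\sum\xi_iz_i$. Then $du=\sum z_i\,d\xi_i$. So $u$ and $du$ vanish along $Z$, and $u=s^2g$ for some function $g$. Dividing both identities by $s$ and restricting to $Z$, we get
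\[
\sum\xi_i\bar z_i=0,\qquad \sum\bar z_i\,d\xi_i=2g\,ds .
\]
At a smooth point of $Z$ this says that $\bar z$ annihilates the tangent hyperplane of $Z$ in $\Pi$. So $\bar z$ is a multiple of $\nabla h\ne0$. At a singular point of $Z$, the $\xi_i$ with $i\geq1$ are local coordinates on $\tW$, and we may take $s=h$. Then \eqref{gamma} holds with $\gamma=2g$, using Euler's identity for $i=0$. These local sections agree on the dense smooth part of $Z$, which proves the claim.

Where $\gamma$ vanishes we have $dz=\bar z\,ds=0$. So $\gamma$ has finitely many zeros, by Lemma \ref{slice}. Near a point where $\gamma\ne0$ we have $Z_H=Z$. Indeed $\bar z\neq 0$ if the point is smooth on $Z$. If it is singular, then $u=s^2g$ with $g$ a unit, and $u$ vanishes on $Z_H$.

\smallskip
\emph{Step 2: $H$ is an isolated singular point of $W$.}
If $m=1$ this holds because $W$ is a normal surface. Let $m\ge2$. Then $\gamma$, having finitely many zeros, has none. So $Z$ is open in the connected fibre $Z_H$. Hence $Z=Z_H$ and $-Z|_Z\sim(\nu-1)L$. Also $Z$ is irreducible, being a hypersurface of dimension at least two with finite singular locus.

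Write $J|_{\tW}=\mu Z+J'$, where $J'$ is effective and does not contain $Z$. By \eqref{J},
\[
-L\sim-\mu(\nu-1)L+J'|_Z\quad\text{on }Z,
\]
which forces $\nu\ge2$. So $-Z$ is ample on the fibre $Z_H$, hence on the nearby fibres. These are disjoint from $Z$, so they are finite. As $W$ is normal, $\tW\to W$ is an isomorphism over a punctured neighbourhood of $H$.

\smallskip
\emph{Step 3: the singularity is a node.}
Near $Z_H$ the divisor $J|_{\tW}$ now has support $Z_H$. So $Z_H=Z$ and $J|_{\tW}=\sum\mu_jZ_j$, where the $Z_j$ are the components of $Z$. Let $\mu=\mu_1$ be the largest coefficient. On $Z_1$ we have
\[
L\sim-J\sim\mu(\nu-1)L+\mu\operatorname{div}\gamma+\sum_{j\ne1}(\mu-\mu_j)Z_j|_{Z_1}.
\]
Taking degrees gives $\mu(\nu-1)\le1$. If $\nu=1$, then $Z=\PP^m$ and $L\sim-\mu Z|_Z$, so again $\mu=1$. Thus $J|_{\tW}=Z$ in all cases.

For a suitable local equation $s$ we therefore have $\partial f/\partial z_i=s\,\xi_i$ on $\tW$. The partial derivatives of $f$ vanish at $H$. Dividing by $s$ and restricting to $Z$ gives
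\begin{equation}\label{hess}
\xi_i=\sum_j\frac{\partial^2f}{\partial z_i\partial z_j}(H)\,\bar z_j .
\end{equation}
So $\bar z$ has no zero, and by \eqref{gamma} neither have $\gamma$ and $\nabla h$. Hence $Z$ is smooth and $L\sim-Z|_Z\sim(\nu-1)L$, which gives $\nu=2$. The quadric $Z$ spans $\Pi$, so the Hessian matrix in \eqref{hess} is invertible.
\end{proof}

\subsection{Proof of Theorem \ref{struct}}\label{div}
Assume that $X^*$ is a normal hypersurface.

If $X$ is a hypersurface, then $\pi$ is finite, hence an isomorphism, and $X^*$ is smooth. The class formula $d=\deg X(\deg X-1)^n$, applied to both $X$ and $X^*$, shows that $X$ is a quadric. All the assertions then hold, with $m=n$.

Otherwise $\operatorname{Pic}I=\operatorname{Pic}X\oplus\mathbb{Z}M$. Let $E_1,\dots,E_t$ be the components of $J$. They are exactly the exceptional divisors of $\pi$. By Proposition \ref{node}, the $\pi(E_i)$ are pairwise distinct and are the components of $\Sing X^*$. The general fibre of $E_i\to\pi(E_i)$ is a smooth quadric $Q_i\subset X$ of dimension $m_i\geq1$, and $\pi(E_i)$ has codimension $m_i+1$ in $X^*$. Adjunction on $Q_i$ shows that $E_i$ has discrepancy $m_i-1$. Thus
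\[
J=\sum E_i,\qquad K_I-\pi^*K_{X^*}=\sum(m_i-1)E_i .
\]
The last divisor is effective and $X^*$ is Gorenstein, so its singularities are rational.

Write $E_i\sim e_iM-D_i$ with $D_i\in\operatorname{Pic}X$. Then $e_i\ge0$, and $e_i>0$ exactly when $E_i$ dominates $X$. Comparing with \eqref{J} and \eqref{Krel}, we obtain
\begin{equation}\label{rel}
\sum e_i=d-1,\quad \sum m_ie_i=n,\quad \sum D_i\sim L,\quad -2K_X\sim nL+\sum m_iD_i .
\end{equation}
Moreover $E_j$ misses $Q_i$ for $j\ne i$, and $E_i|_{Q_i}\sim-L$. So
\begin{equation}\label{dual}
D_j|_{Q_i}\sim\delta_{ij}L,\qquad -2K_X|_{Q_i}\sim(n+m_i)L .
\end{equation}
The first two identities in \eqref{rel} give $d\le n+1$ and $t\geq1$. By \eqref{dual} the $D_i$ are numerically independent, so $t\le\rho(X)$. This proves (1).

If $\rho(X)=1$, then $t=1$, and \eqref{rel} is $(\diamond)$ with $m=m_1$. The converse is Proposition \ref{num}. \qed

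\section{Varieties of Picard number at least two}\label{picard}

We prove Theorem \ref{rho2}. In \S\ref{defective} and \S\ref{hyp} we assume that $X^*$ is normal, that $\rho(X)\ge2$, and that $X$ is not of type (a). In particular Lemma \ref{lines} applies.

\subsection{The dual is a hypersurface}\label{defective}
Suppose that the defect $k$ is positive. We shall reach a contradiction.

Let $\ell$ be a line in a general fibre $\PP^k$ of $\pi$. It belongs to a covering family. Since $K_I\cdot\ell=-k-1$, formula \eqref{KI} gives Ein's relation $\iota=\iota(\ell)=(n+k+2)/2$. Let $\phi:X\to B$ be the contraction of Lemma \ref{lines}, and put $b=\dim B\ge1$.

By a theorem of Beltrametti, Fania and Sommese \cite{BFS}, there is a dense open set $B^\circ$, over which $\phi$ is smooth, such that the fibres $F_t$, $t\in B^\circ$, have defect $\kappa=k+b$. Here duals are taken in $\PP^{N*}$, so a linear space has defect equal to its dimension.

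A hyperplane $H$ tangent to such a fibre is tangent to it along a set $S_t$ of dimension at least $\kappa$. On $S_t$, the differential of $H|_X$ is a section of $T_t^*B\otimes L$. Its zeros are the points of $S_t$ where $H$ is tangent to $X$. As $\kappa>b$, such points exist.

\smallskip
\emph{Step 1: $N\ge2\kappa+2$.}
The fibre $F_t$ is disjoint from the preimage of a general hyperplane section of $B$. Hence $N\ge 2\dim F_t+b\ge2\kappa+1$. In case of equality, $b=1$ and $F_t$ is a linear $\PP^\kappa$. Then $X$ is of type (a) by Lemma \ref{scroll}, which is excluded.

\smallskip
\emph{Step 2: a special contact locus.}
Let $\mathcal X\subset B\times\PP^{N*}$ be the image of $I$. It has dimension $N-1-k$. So every component of $\mathcal X\times_{\PP^{N*}}\mathcal X$ has dimension at least $N-2k-2$. By Step 1, the duals of two general fibres $F_t$, $F_{t'}$ meet. Therefore some component $\mathcal Y$ dominates $B\times B$. Its image $Y\subsetneq X^*$ has some codimension $r$ in $\PP^{N*}$. Take $H\in Y$ and $\Pi=\PP^{r-1}\supset Z_H$ as in Lemma \ref{slice}.

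The set $T=\phi(Z_H)$ is connected and is not a point. The fibre of $\mathcal Y$ over $H$ is a union of components of $T\times T$. Let $T_1\times T_2$ be one of them. Then both $T_i$ meet $B^\circ$. We may order their dimensions so that $j_1\ge j_2\ge1$. Counting the dimension of $\mathcal Y$ gives
\[
r\le2k+2+j_1+j_2 .
\]

For $t\in T_1\cap B^\circ$, the sets $S_t$ lie in $H$. So there is an irreducible subvariety of $X\cap H$, dominating $T_1$, whose general fibre lies in $S_t$ and has dimension at least $\kappa$. On this fibre the differential of $H|_X$ kills the tangent space of $T_1$. Only $b-j_1$ sections of $L$ remain, so
\[
\dim(Z_H\cap F_t)\ge k+j_1 .
\]
By semicontinuity this holds for every $t\in T_1$.

Now take a point of $T_1$ and a hyperplane section of $T_1$ that avoids it. Over them lie disjoint subvarieties of $Z_H\subset\Pi$, of dimensions at least $k+j_1$ and $k+2j_1-1$. Hence
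\[
2k+3j_1-1\le r-2\le2k+2j_1 .
\]
So $j_1=1$ and $r=2k+4$. Put $a=k+1$, so that $\Pi=\PP^{2a+1}$. The fibres of $Z_H\to B$ have dimension at least $a$ over $T_1$. By disjointness in $\Pi$, none has dimension greater than $a$.

\smallskip
\emph{Step 3: $Z_H$ contains a Segre variety.}
Let $\psi:I\to I'$ be the first map in the Stein factorization of $I\to\mathcal X$. Its general fibre is $\PP^{a-1}$. The divisor $L$ is $\psi$-ample, and $K_I+aL$ is $\psi$-trivial by \eqref{KI}.

For such a contraction, a theorem of Andreatta and Wi\'sniewski \cite[Theorem 4.1, Remark 4.12]{AW} (see also \cite[Proposition 2.5]{BW}) describes a neighbourhood of a fibre of dimension $a$: the base $I'$ is smooth there, and $I=\PP(\psi_*L)$. So locally
\begin{equation}\label{banica}
I=\{u_0w_0+\dots+u_aw_a=0\}\subset I'\times\PP^a
\end{equation}
for some functions $u_i$ on $I'$. Since $I$ is smooth, the $du_i$ are independent along $\{u=0\}$.

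The locus $R\subset I'$ of $a$-dimensional fibres is thus smooth of dimension $N-2k-3=\dim Y+1$, and $\psi$ is a $\PP^a$-bundle over it. By Step 2, some component $R_1$ of $R$ maps dominantly to $Y$, with complete general fibre. This fibre is a smooth curve. Let $C$ be a connected component of the fibre over $H$, and put $Z=\psi^{-1}(C)\subset\Pi$. By Lemma \ref{scroll}, $Z$ is the Segre variety $\PP^1\times\PP^a$.

\smallskip
\emph{Step 4: the horizontal lines of $Z$.}
In the slice $\tW$, the relations $\xi\,dz=0$ and $d\xi\wedge dz=0$ show that $dz$ induces a map of rank $a$ bundles
\[
\lambda:N_{Z/\tW}\longrightarrow N^*_{Z/\Pi}\otimes L .
\]
Restrict it to a fibre $\PP^a$ of $Z\to C$. The target becomes $\Omega_{\PP^a}(1)$. So does the source, by \eqref{banica}, since $P$ is transverse to $R_1\to\PP^{N*}$. This bundle is simple, so the restriction of $\lambda$ is a scalar. The scalar is nonzero, since otherwise $\PP^a\subset\Sigma$, contrary to Lemma \ref{slice}.

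So $\lambda$ is an isomorphism, and
\[
K_I|_Z\sim K_Z+\det N_{Z/\Pi}-aL\sim2K_Z+(a+2)L .
\]
For a line $\ell'=\PP^1\times\{w\}\subset Z$ we get $K_I\cdot\ell'=k-1$. By \eqref{KI}, this means $\iota(\ell')=(n-k+2)/2$. Thus $\iota+\iota(\ell')=n+2$. But $\phi$ does not contract $\ell'$, so $\ell'\not\equiv\ell$. This contradicts Lemma \ref{lines}, and therefore $k=0$.

\subsection{The hypersurface case}\label{hyp}
We use the notation of \S\ref{div}. The arguments with cones of lines follow the pattern of \cite{Wi1,IR}. If $m_i\ge2$, then by \eqref{dual} every line in $Q_i$ has $\iota=(n+m_i)/2\ge n/2+1$. If $m_i=1$, then $Q_i$ is a conic with $-K_X\cdot Q_i=n+1$.

\smallskip
\emph{Case 1: all the $m_i$ are equal to $m$.}
By \eqref{rel}, $-2K_X\sim(n+m)L$. So $X$ is a Fano manifold of index $i\ge(n+1)/2$ with $\rho(X)\geq2$. By Wi\'sniewski's theorems \cite{Wi1,Wi2}, such a manifold is one of
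\[
\PP^{i-1}\times\PP^{i-1},\qquad \PP^{i-1}\times Q^i,\qquad \mathrm{Bl}_{\PP^{i-2}}\PP^{2i-1},\qquad \PP(T_{\PP^i}).
\]
As $i\le n/2+1$, the class $L$ is primitive and $-K_X\sim iL$. The first three are of types (a), (b) and (c). The dual of the last one is the discriminant of the characteristic polynomial on $\mathfrak{sl}_{i+1}$. Its degree $i(i+1)$ exceeds $n+1=2i$, so it is not normal.

From now on the $m_i$ are not all equal.

\smallskip
\emph{Case 2: no $E_i$ with $m_i\ge2$ dominates $X$.}
Each such $E_i$ is the preimage of a prime divisor $\Delta_i\sim-D_i$. Put $\Delta=\sum_{m_i\geq2}(m_i-1)\Delta_i$, which is nonzero. Then \eqref{rel} reads
\[
-2K_X\sim(n+1)L-\Delta.
\]
Fix $j$ with $m_j\ge2$ and a line $\ell_j\subset Q_j$. By \eqref{dual}, $\Delta_j\cdot\ell_j=-1$.

Let $\ell$ be a line through a general point. It belongs to a covering family, and $\Delta_j\cdot\ell\geq0$, so $\ell\not\equiv\ell_j$. Lemma \ref{lines} gives $\iota(\ell)\le n/2$, that is, $\Delta\cdot\ell>0$.

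By \eqref{rel} some $E_i$ dominates $X$. So a general point $x$ lies on a conic $C=Q_i$ with $-K_X\cdot C=n+1$ and $C\cap\Delta=\emptyset$. The deformations of $C$ through $x$ have dimension at least $n-1$. We claim that they cover a dense subset of $X$.

If not, then for every $x'\in C\setminus\{x\}$ the conic moves with $x$ and $x'$ fixed. By bend and break it degenerates to a cycle $\ell_1+\ell_2$ containing both points, say with $x\in\ell_1$. Then $\Delta\cdot\ell_2=-\Delta\cdot\ell_1<0$. So $\ell_2\subset\Delta$, and $x'\in\ell_1$. Thus all the lines $xx'$ lie in $X$, and so does the plane of $C$. This gives $C\equiv2\ell_1$, which contradicts $\Delta\cdot C=0$.

So two general points of $X$ are joined by a conic. Ionescu and Russo \cite[Theorem 2.2]{IR} proved that a linearly normal variety with this property and $\rho\ge2$ is one of the following: a Segre product $\PP^a\times\PP^b$, a hyperplane section of one with $a,b\ge2$, or $\mathrm{Bl}_{\PP^s}\PP^n$ embedded by quadrics.

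In the first two cases every effective divisor is nef, which $\Delta_j$ is not. In the third case there are two classes of lines, and one of them is covering. So $\ell_j$ lies in a fibre of the blow-up, and $n-s-1=\iota(\ell_j)\ge n/2+1$. Hence $X$ is of type (c).

\smallskip
\emph{Case 3: $E_1$ dominates $X$ and $m_1\ge2$.}
A line $\ell\subset Q_1$ belongs to a covering family and has $\iota=\iota(\ell)\ge n/2+1$. By Lemma \ref{lines}, every line $\ell'\not\equiv\ell$ has $\iota(\ell')\le n/2$. So all the lines in $Q_1$ are equivalent to $\ell$. By \eqref{dual}, also $m_j=1$ for $j\ne1$.

The conic $Q_2$ has anticanonical degree $n+1$. If its family were unsplit, its members through a point would cover $X$, and we would have $\rho(X)=1$. So $Q_2$ is equivalent to a sum of two lines. One of them has anticanonical degree greater than $n/2$. Hence $Q_2\equiv\ell+\ell'$, with $\iota(\ell')=n+1-\iota$ and $\ell'\not\equiv\ell$.

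Let $\phi:X\to B$ be the contraction of $\ell$, let $b=\dim B\geq1$, and let $F$ be a general fibre. Then $-K_F\sim\iota L$, and $F$ contains a quadric $Q_1=Z_H$. By the Kobayashi--Ochiai theorem, $\dim F\ge\iota-1$, with equality only if $F$ is linear. If $F$ were linear, then $H$ would contain $F$, and $Z_H$ would be cut out on $F$ by a section of $N^*_{F/X}\otimes L=L^{\oplus b}$. It would then be linear, which is false.

So $b\le n-\iota=\iota(\ell')-1$. On the other hand, the cones of the family of $\ell'$ map finitely to $B$. Therefore $b=\iota(\ell')-1$, the family of $\ell'$ is covering, and each of its cones maps onto $B$. In particular $\rho(B)=1$ and $\rho(X)=2$. Also $\dim F=\iota$, so $F=Q^\iota$.

Let $A$ be the divisor class with $A\cdot\ell=1$ and $A\cdot\ell'=0$. Every point of $X$ lies on a line of the family of $\ell'$ that meets $F$. So every curve of $X$ lies in the image of a ruled surface made of such lines. On this surface $A$ is numerically a multiple of the ruling. The multiple is nonnegative, because some multisection maps into $F$. Hence $A$ is nef, and $\ell'$ spans the second extremal ray.

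Let $\phi':X\to B'$ be its contraction. Its fibres contain the cones of $\ell'$ and are finite over $B$, so they all have dimension $b$. The general one is a linear $\PP^b$, since $\iota(\ell')=b+1$. By Fujita's lemma \cite[Lemma 2.12]{Fu}, $B'$ is smooth and $\phi'$ is a $\PP^b$-bundle.

Pull this bundle back to a line $\ell\subset F$. On the resulting variety, consider $-K_{X/B'}$ and the pull-back of an ample class of $B$. Both are positive on the fibres and have zero top self-intersection, so they are proportional. Hence $K_{X/B'}\cdot\ell=0$, and the finite map $F\to B'$ is unramified. It is an isomorphism because $\chi(\OO_F)=1$.

Thus $(\phi,\phi'):X\to B\times B'$ is finite and birational, hence an isomorphism. We get $X=\PP^b\times Q^\iota$ with $b=n-\iota<\iota$, which is of type (b).

\subsection{The three families have normal duals}
In case (a), $X^*$ is the variety of matrices of non-maximal rank, which is normal.

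In case (b), a hyperplane is a $(q+2)\times(a+1)$ matrix $A$. It is tangent at $(u,v)$, where ${}^tvv=0$, if and only if $Au\in\CC v$ and ${}^tAv=0$. So $\det({}^tAA)$ vanishes on $X^*$, and every injective $A$ with $\det({}^tAA)=0$ lies on $X^*$. The non-injective matrices have codimension $q-a+2\ge3$. On the injective ones, $A\mapsto{}^tAA$ is a submersion. So the hypersurface $\det({}^tAA)=0$ is regular in codimension one. It is therefore normal and irreducible, and it equals $X^*$.

In case (c), a hyperplane is a quadric containing $\PP^s$. The quadrics singular at some point of $\PP^s$ have codimension at least $(n-s)-s\ge3$. Those singular along some line disjoint from $\PP^s$ have codimension at least $(2n+1)-(2n-2)=3$. Any other singular quadric has a single singular point $x\notin\PP^s$. At such a quadric the differential of the determinant is a nonzero multiple of evaluation at $x$, which is a nonzero linear form. So the determinant defines a normal hypersurface, and this hypersurface is $X^*$. Theorem \ref{rho2} is proved. \qed

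\section{Application: normality of $(G/P)^*$}\label{homog}

We prove Theorem \ref{hom}. If $\rho(X)\ge2$, it follows from Theorem \ref{rho2}, because the varieties of type (c) are not homogeneous.

Let $\rho(X)=1$. By Knop and Menzel \cite{KM} (see also \cite{Sn}), $X^*$ is a hypersurface unless $X$ is $G(2,2r+1)$ or $\SS_5$ in its minimal embedding. In these two cases $X^*$ is respectively a Pfaffian variety and a copy of $\SS_5$, so it is normal. It remains to solve $(\diamond)$.

Let $\iota$ be the index of $X$. If $L$ is not primitive, $(\diamond)$ forces $\iota\ge n+1$ and $X=v_2(\PP^n)$. This is a solution, with $m=1$ and $d=n+1$.

If $L$ is primitive, then $m=2\iota-n$. The dimensions and indices are tabulated in \cite{Sn}. For the classical groups they give:
\[
\begin{array}{lll}
G(k,r),\ 2\le k\le r/2: & \iota=r, & m=4-(k-2)(r-k-2),\\[2pt]
G_\omega(k,2r),\ 2\le k\le r: & \iota=2r-k+1, & m=\binom{k+1}{2}-(k-2)\iota,\\[2pt]
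G_Q(k,r),\ r\ge2k+3: & \iota=r-k-1, & m=\binom{k}{2}-(k-2)\iota,\\[2pt]
\SS_r: & \iota=2r-2, & m=(r-1)(8-r)/2 .
\end{array}
\]
For the exceptional groups, the pairs $(n,\iota)$ are, up to diagram symmetry:
\[
\begin{array}{ll}
G_2: & (5,5),\ (5,3);\\
F_4: & (15,8),\ (20,5),\ (20,7),\ (15,11);\\
E_6: & (16,12),\ (21,11),\ (25,9),\ (29,7);\\
E_7: & (33,17),\ (42,14),\ (47,11),\ (53,8),\ (50,10),\ (42,13),\ (27,18);\\
E_8: & (78,23),\ (92,17),\ (98,13),\ (106,9),\ (104,11),\ (97,14),\ (83,19),\ (57,29).
\end{array}
\]
Table \ref{tab} lists the varieties of defect zero with $m\ge1$.

\begin{table}[ht]
\caption{Minimal embeddings with $\rho=1$, defect zero and $m\ge1$}\label{tab}
\begin{tabular}{|l|c|c|c|c|}
\hline
$X$ & $n$ & $m$ & $d$ & $(\diamond)$\\
\hline
$Q^n$ & $n$ & $n$ & $2$ & yes\\
$G(2,2r)$ & $4r-4$ & $4$ & $r$ & yes\\
$G(3,6)$, $G(3,7)$, $G(3,8)$ & $9,12,15$ & $3,2,1$ & $4,7,16$ & yes\\
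$G_\omega(3,6)$ & $6$ & $2$ & $4$ & yes\\
$\SS_6$, $\SS_7$ & $15,21$ & $5,3$ & $4,8$ & yes\\
$E_6/P_1$, $E_7/P_7$ & $16,27$ & $8,9$ & $3,4$ & yes\\
$G_2/P_2$ & $5$ & $1$ & $6$ & yes\\
\hline
$G_\omega(2,2r)$, $r\ge3$ & $4r-5$ & $3$ & $r(r-1)$ & no\\
$G_Q(2,r)$, $r\ge7$ & $2r-7$ & $1$ & $2\lfloor r/2\rfloor(\lfloor r/2\rfloor-1)$ & no\\
$F_4/P_1$, $E_6/P_2$ & $15,21$ & $1$ & $24,72$ & no\\
$E_7/P_1$, $E_8/P_8$ & $33,57$ & $1$ & $126,240$ & no\\
$F_4/P_4$ & $15$ & $7$ & --- & no\\
\hline
\end{tabular}
\end{table}

The degrees $d$ are obtained as follows.
\begin{enumerate}
\item In the first six rows, $G\times\CC^*$ has an open orbit on the dual representation. The hypersurface $X^*$ is then defined by the basic relative invariant, whose degree is given by Sato and Kimura \cite{SK}.
\item For the adjoint varieties $G_2/P_2$, $G_Q(2,r)$, $F_4/P_1$, $E_6/P_2$, $E_7/P_1$ and $E_8/P_8$, the equation of $X^*$ restricts on a Cartan subalgebra to the product of the long roots \cite{Te}.
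\item The dual of $G_\omega(2,2r)$ is defined by the discriminant of the polynomial $t\mapsto\operatorname{Pf}(\theta+t\omega)$, which has degree $r$.
\item For $F_4/P_4$ the degree is not needed, because $m$ does not divide $n$.
\end{enumerate}
The last column of the table completes the proof of Theorem \ref{hom}. \qed

\begin{rem}
Theorem \ref{struct} also gives the codimension of the singular locus. For $G(3,6)^*$, $G(3,7)^*$ and $G(3,8)^*$ it is $4$, $3$ and $2$, in agreement with the orbit tables of \cite{H}. For $\SS_7^*$ it is $4$. Since $\PP^1\times Q^2=(\PP^1)^3$, Theorem \ref{hom} contains the normality statement of \cite{WZ}.
\end{rem}

\section{A non-homogeneous example of Picard number one}\label{odd}

Let $\omega$ be a $2$-form of rank six on $\CC^7$, and let $X=G_\omega(3,7)\subset G(3,7)$ be the variety of isotropic $3$-planes. It is the transverse zero locus of a section of $\Lambda^2U^*$, where $U$ is the tautological bundle. It has Picard number one and is not homogeneous \cite{Mi}. We have $n=9$ and $-K_X\sim5L$, so $m=1$.

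\begin{prop}
The dual of $G_\omega(3,7)$, embedded in its linear span, is a normal hypersurface of degree $10$.
\end{prop}

\begin{proof}
By Proposition \ref{num}, it is enough to show that $X^*$ is a hypersurface of degree at most $10$.

Write $\CC^8=\CC^7\oplus\CC e_8$, and let $f$ be the equation of $G(3,8)^*$. It has degree $16$, so it transforms under $GL_8$ by the sixth power of the determinant. For a $3$-form $\theta$ on $\CC^7$, the polynomial $\bar f(\theta)=f(\theta+e_8^*\wedge\omega)$ is therefore homogeneous of degree $16-6=10$. It is not zero, because a general $3$-form on $\CC^8$ is equivalent to one of this shape.

The $3$-planes not containing $e_8$ form an open subset of $G(3,8)$, which is the total space of $U^*$ over $G(3,7)$. On it, the form $\theta+e_8^*\wedge\omega$ becomes
\[
(U,\lambda)\longmapsto\theta|_U+\lambda\wedge\omega|_U .
\]
This is the Lagrange function of $\theta$ for the constraint $\omega|_U=0$. So the singular points of its zero locus correspond bijectively to those of $X\cap\{\theta=0\}$, and nodes correspond to nodes. In particular $\bar f$ vanishes whenever $\theta$ is tangent to $X$.

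The form $e_8^*\wedge\omega$ lies on $G(3,8)^*$. By semicontinuity, the contraction of a general element of $G(3,8)^*$ with a general vector has rank six. The hyperplane section defined by such an element has a node. After a change of basis, the element is $\theta+e_8^*\wedge\omega$ and the node lies in the open set above. Hence some hyperplane section of $X$ has a node, and so $X^*$ is a hypersurface. Its equation divides $\bar f$, which gives $d\le10$.
\end{proof}

\end{document}
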